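\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint,hyperref}

\newcommand\bR{\mathbb{R}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newcommand\oS{\mathring{S}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Kinetic Hamilton-Jacobi equations]{Maximal $L_q$-regularity for kinetic Hamilton-Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the kinetic version of P.-L. Lions' maximal regularity problem for viscous Hamilton-Jacobi equations. For every order $\gamma>1$ of growth in the velocity gradient, we prove a priori estimates and unique solvability with an arbitrary right-hand side in $L_q$, where $q>1$ and $q\ge (4d+2)(\gamma-1)/\gamma$. Below this exponent the a priori estimate fails. The diffusion matrix is measurable in time and VMO in position and velocity, and the Hamiltonian need not be convex. As an application, we construct classical solutions of kinetic mean field games with local power couplings and large data.
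\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and the main results}

Fix an integer $d\ge1$. Points of $\bR^{1+2d}$ are written as $z=(t,X)$ with $X=(x,v)$, where $t$ is the time and $x,v\in\bR^d$ are the position and the velocity. We put
$$
Y=\partial_t-v\cdot D_x,\qquad P=Y-a^{ij}(z)D_{v_iv_j},\qquad P_0=Y-\Delta_v .
$$

Our subject is the kinetic Hamilton-Jacobi equation
\begin{equation}\label{HJ}
Pu+H(z,D_vu)=f,
\end{equation}
whose model case is $P_0u+|D_vu|^\gamma=f$ with $\gamma>1$. For the equation $-\Delta u+|Du|^\gamma=f$, P.-L. Lions asked when a bound for $f$ in $L_q$, however large, bounds the two terms on the left separately in $L_q$. We answer this question for \eqref{HJ}, where neither the diffusion nor the Hamiltonian acts in $x$.

\subsection{Notation and assumptions}
Set
$$
n=4d+2,\qquad \gamma'=\frac{\gamma}{\gamma-1},\qquad q_0=\frac n{\gamma'},\qquad \alpha=2-\gamma'=\frac{\gamma-2}{\gamma-1}.
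$$
The substitution $u\to r^{-\alpha}u(r^2t,r^3x,rv)$ preserves the model equation and the $L_{q_0}$ norm of $f$. We use the closed cylinders
$$
Q_r(z_0)=\{-r^2\le t-t_0\le0,\ |x-x_0+(t-t_0)v_0|\le r^3,\ |v-v_0|\le r\},\quad Q_r=Q_r(0),
$$
and, for $r,\tau>0$, the change of variables
\begin{equation}\label{scale}
\widetilde z=(t_0+\tau t,\ x_0-\tau tv_0+r\tau x,\ v_0+rv).
\end{equation}
If $w(z)=u(\widetilde z)$, then $Yw(z)=\tau(Yu)(\widetilde z)$ and $D_vw(z)=r(D_vu)(\widetilde z)$.

Fix $\delta\in(0,1)$, $K\ge1$, and a nondecreasing function $\omega\ge 0$ with $\omega(0+)=0$.

\begin{assumption}\label{as1}
The matrix $a$ is measurable and symmetric, and $\delta I\le a\le\delta^{-1}I$. For all $z_0$ and $r>0$,
$$
\fint_{Q_r(z_0)}|a(z)-\bar a(t)|\,dz\le\omega(r),
$$
where $\bar a(t)$ is the mean of $a(t,\cdot)$ over the section of $Q_r(z_0)$ at time $t$.
\end{assumption}

\begin{assumption}\label{as2}
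The function $H$ is Borel measurable, $H(z,0)=0$, and
\begin{equation}\label{H1}
|H(z,\xi)-H(z,\xi')|\le K(1+|\xi|+|\xi'|)^{\gamma-1}|\xi-\xi'|.
\end{equation}
If $\gamma>2$, then also, for all $\mu\in[1,2]$,
\begin{gather}
H(z,\mu\xi)-\mu H(z,\xi)\ge(\mu-1)(\delta|\xi|^\gamma-K),\label{H2}\\
|H(t,X,\xi)-H(t,X',\xi)|\le\omega(|X-X'|)|\xi|^\gamma+K(1+|\xi|)^{\gamma-1}.\label{H3}
\end{gather}
\end{assumption}

Both assumptions are in force throughout. They are invariant under \eqref{scale} with $r=\tau=1$.

\begin{remark}
An admissible Hamiltonian is $h(z,\xi/|\xi|)|\xi|^\gamma+b(z)\cdot\xi$. Here $b$ is bounded and measurable, and $h$ lies between two positive constants, is measurable in $t$, uniformly continuous in $X$, and uniformly Lipschitz in the last argument. Such an $H$ need not be convex.
\end{remark}

\subsection{Function spaces}
The space $S_q(G)$ consists of the functions $u$ for which $u$, $D_vu$, $D_v^2u$, and $Yu$ are in $L_q(G)$, with the sum of these four norms. By $\oS_q(s,T)$ we mean the set of $u\in S_q((-\infty,T)\times\bR^{2d})$ that vanish for $t<s$. We write $\|\cdot\|_q$ for the $L_q$ norm over the time strip under consideration.

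\medskip
\noindent\textbf{Convention.} The \emph{data} are $d,\delta,K,\gamma,\omega$. The letter $N$ stands for constants whose values may differ between occurrences.

\subsection{Main results}
At the critical exponent $q=q_0$ we measure the uniform integrability of $f$ by a function $\kappa$ such that
\begin{equation}\label{tail}
\|(|f|-F)_+\|_{L_{q_0}}\le\kappa(F),\qquad \lim_{F\to\infty}\kappa(F)=0 .
\end{equation}
Every $f\in L_{q_0}$ admits such a $\kappa$.

\begin{theorem}\label{main}
Let $\gamma,q\in(1,\infty)$ and $T\in(0,\infty)$.

$(i)$ If $q\ge q_0$, then for every $f\in L_q((0,T)\times\bR^{2d})$, Eq.~\eqref{HJ} has a unique solution $u\in\oS_q(0,T)$.

$(ii)$ If $q\ge q_0$ and $\|f\|_q\le M$, then this solution satisfies
$$
\|u\|_q+\|D_vu\|_q+\|D_v^2u\|_q+\|Yu\|_q+\||D_vu|^\gamma\|_q\le N .
$$
The constant $N$ depends only on the data, $q$, $T$, $M$, and, when $q=q_0$, on the function $\kappa$ in \eqref{tail}.

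$(iii)$ If $q<q_0$, then there are smooth functions $u_j\in\oS_q(0,T)$ with bounded supports such that
$$
\|P_0u_j+|D_vu_j|^\gamma\|_q\to0,\qquad \||D_vu_j|^\gamma\|_q\to\infty .
$$
\end{theorem}

In the superquadratic case we also prove an interior estimate.

\begin{theorem}\label{interior}
Let $\gamma>2$ and $q\in[q_0,\infty)$. Suppose that $u\in S_q(Q_4)$ satisfies \eqref{HJ} in $Q_4$ and that $\|u\|_{L_\infty(Q_4)}+\|f\|_{L_q(Q_4)}\le M$. Then
$$
\big\||Yu|+|D_v^2u|+|D_vu|^\gamma\big\|_{L_q(Q_1)}\le N,
$$
where $N$ depends only on the data, $q$, $M$, and, when $q=q_0$, on $\kappa$.
\end{theorem}

Our last result concerns the following mean field game system in $(0,T)\times\bR^{2d}$:
\begin{equation}\label{MFG}
\begin{cases}
-\partial_tu-v\cdot D_xu-\Delta_vu+H(D_vu)=m^k,& u(T,\cdot)=0,\\
\partial_tm+v\cdot D_xm-\Delta_vm-\operatorname{div}_v\big(m\,DH(D_vu)\big)=0,& m(0,\cdot)=m_0 .
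\end{cases}
\end{equation}
We call a solution classical if $u$ and $m$ are continuous for $0\le t\le T$ and their derivatives $D_v$, $D_v^2$, and $\partial_t+v\cdot D_x$ are continuous for $0<t<T$.

\begin{theorem}\label{game}
Let $\gamma>1$, $H(\xi)=(1+|\xi|^2)^{\gamma/2}-1$, and let $k>0$ satisfy $k(4d+2-\gamma')<\gamma'$. Then for every $T>0$ and every nonnegative $m_0\in C_0^\infty(\bR^{2d})$, the system \eqref{MFG} has a classical solution such that $m\ge0$ and $u$, $D_vu$, $m$ are bounded.
\end{theorem}

\begin{remark}
We do not decide whether the dependence on $\kappa$ can be dropped at $q=q_0$, and we do not claim that the range of $k$ is optimal.
\end{remark}

The Hamiltonian can be absorbed into the linear $S_q$ estimate once the oscillation of $u$ at scale $r$ is known to be $o(r^\alpha)$. Proving this is hardest for $\gamma>2$. An oscillation $A\gg r^\alpha$ evolves on the time scale $r^\gamma A^{1-\gamma}\ll r^2$, on which the diffusion is negligible and the equation has no coercivity in $x$. We therefore work in cylinders whose extent in $t$ and $x$ depends on $A$. There we compare $u$ with $(1+\theta)u$ at two points whose difference is steered to zero along a kinetic trajectory. The unbounded function $f$ and the oscillation of $a$ are removed by a corrector which solves a problem with small data. The comparison then needs only the classical maximum principle, and for this reason $H$ may be nonconvex.

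\subsection{Motivations}
\textit{Stochastic control.} After reversal of time, \eqref{HJ} with convex $H$ is the Bellman equation for a particle whose acceleration is controlled and perturbed by noise. The running cost is $f$. Nonconvex Hamiltonians arise in the corresponding differential games.

\textit{Mean field games.} In \eqref{MFG} the running cost depends on the unknown density, and the energy identity bounds it only in a Lebesgue space. The survey \cite{G} lists the existence of smooth solutions for degenerate diffusions, power-growth Hamiltonians, and local couplings as largely open. Theorem \ref{game} addresses the time-dependent kinetic case of that problem.

\subsection{Related works}
\textit{Nondegenerate equations.} Lions' conjecture for the stationary equation was proved by Cirant and Goffi \cite{CG1}; see \cite{CV} for local estimates. The same authors treated parabolic equations in \cite{CG2}, reaching the scaling exponent for $\gamma<2$. For $\gamma>2$, Cirant \cite{C} obtained the full range $q>(d+2)/\gamma'$. Kong and Zeng \cite{KZ} added the endpoint for uniformly integrable sources. The last two papers concern the heat operator and Hamiltonians proportional to $|\xi|^\gamma$. Variable diffusions are explicitly left aside in \cite{C}.

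Three ideas in Section \ref{sec3} come from \cite{C}: rescaling so as to preserve the first-order part, improving a seminorm that is nonlinear in $u$, and using a time-dependent shift. There they are implemented through the adjoint equation and the Legendre transform of $H$. A small critical H\"older seminorm is used for absorption in \cite{KZ}. Doubling of variables and comparison with a multiple of the solution are classical in the theory of viscosity solutions (see \cite{CIL}).

\textit{Kinetic equations.} We rely on the linear estimates of Dong and Yastrzhembskiy in nondivergence form \cite{DY1} and, in Section \ref{sec6}, in divergence form \cite{DY2}. Related linear results are in \cite{BCM,BB}. Polynomial shifts of kinetic trajectories were used for linear gradient estimates in \cite{GW}. H\"older estimates for noncoercive first-order Hamilton-Jacobi equations are proved in \cite{GM}.

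For systems like \eqref{MFG}, Camilli \cite{Cam} obtained weak solutions for a purely quadratic Hamiltonian by the Hopf-Cole transform. Mimikos-Stamatopoulos \cite{M} obtained weak solutions with Sobolev regularity for Lipschitz Hamiltonians, and renormalized solutions under quadratic growth. We know of no earlier maximal $L_q$-regularity theorem for \eqref{HJ} with general superlinear growth and large data, even when $P=P_0$.

\subsection{Organization of the paper}
Correctors are constructed in Section \ref{sec2}. Sections \ref{sec3} and \ref{sec4} contain the oscillation estimates for $\gamma>2$ and $\gamma=2$. Theorems \ref{main} and \ref{interior} are proved in Section \ref{sec5}, and Theorem \ref{game} in Section \ref{sec6}. The appendix collects the linear facts that we use.

\section{Equations with a small right-hand side}\label{sec2}

In Sections \ref{sec2}--\ref{sec4} we assume that
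\begin{equation}\label{reg}
a\text{ is smooth and Lipschitz on bounded time strips, and }H\text{ is continuous}.
\end{equation}
The constants in the statements do not depend on this assumption, which is removed in Section \ref{sec5}.

\begin{lemma}\label{small}
Let $\gamma>1$, $q>1$, $q\ge q_0$, $\bar q\in[q,\gamma'q)$, and $0<\tau\le T_0$. There are $c_0,N>0$, depending only on $d,\delta,\omega,\gamma,q,\bar q,T_0$, with the following property.

Let $G(z,\xi)$ be bounded and continuous, with $G(z,0)=0$ and
\begin{equation}\label{G}
|G(z,\xi)-G(z,\xi')|\le L(|\xi|+|\xi'|)^{\gamma-1}|\xi-\xi'|.
\end{equation}
Let $g$ be continuous with compact support in $(s,s+\tau]\times\bR^{2d}$, and let $L\|g\|_q^{\gamma-1}\le c_0$. Then for each $\eta>0$ there is a smooth function $\psi$ on $\{t\le s+\tau\}$, vanishing for $t\le s$ and at infinity, such that
$$
|P\psi-G(z,D_v\psi)-g|\le\eta\ \text{ everywhere},\qquad \|\psi\|_{S_p}\le N\|g\|_p\ \text{ for }p=q,\bar q .
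$$
\end{lemma}

\begin{proof}
By Theorem \ref{linear} and Lemma \ref{embed}, $D_vP^{-1}$ is bounded from $L_q$ to $L_{\gamma q}$. Hence, for small $c_0$, the map $h\mapsto g+G(z,D_vP^{-1}h)$ is a contraction of the ball $\|h\|_q\le2\|g\|_q$. Let $h$ be its fixed point and $\phi=P^{-1}h$. The function $h$ is bounded, so $\phi\in\oS_p(s,s+\tau)$ for all $p\in[q,\infty)$. With $1/p_1=1/\bar q-1/(\gamma'q)$, Lemma \ref{embed} gives
$$
\|h-g\|_{\bar q}\le L\|D_v\phi\|_{\gamma q}^{\gamma-1}\|D_v\phi\|_{p_1}\le Nc_0\|h\|_{\bar q}.
$$
After decreasing $c_0$, we get $\|h\|_{\bar q}\le2\|g\|_{\bar q}$. Thus $\phi$ satisfies the required norm bounds, and so does its mollification $\phi^\epsilon$ defined in \eqref{moll}.

Take a finite $p>\max\{n,q\}$. By Lemmas \ref{embed} and \ref{approx}, $\phi$ and $D_v\phi$ are continuous and vanish at infinity. The same is then true of $h$. Consequently, $h^\epsilon\to h$ and $D_v\phi^\epsilon\to D_v\phi$ uniformly. By \eqref{reg} and H\"older's inequality,
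$$
|P\phi^\epsilon-h^\epsilon|\le C\epsilon^{1-(2d+1)/p}\|D_v^2\phi\|_p
$$
with $C$ independent of $\epsilon$. We take $\psi=\phi^\epsilon$ with $\epsilon$ small.
\end{proof}

\begin{corollary}\label{corr}
Let $\gamma>2$. Let $E$ be the closure of a bounded open set lying in a time strip of length $\tau\le3$. Let $g\ge0$ be continuous on $E$, and let $L,\Lambda,\eta>0$. If $L\|g\|_{L_{q_0}(E)}^{\gamma-1}\le c_0$, then there is a smooth $\psi$ such that on $E$
$$
P\psi\ge g+L(|D_v\psi|\wedge\Lambda)^\gamma-\eta,\qquad |\psi|\le N\tau^{\alpha/2}\|g\|_{L_{q_0}(E)} .
$$
Here $c_0,N>0$ depend only on $d,\delta,\omega,\gamma$.
\end{corollary}

\begin{proof}
Extend $g$ to a continuous compactly supported function on a strip of length $2\tau$, at most doubling its norm. Apply Lemma \ref{small} with $q=\bar q=q_0$ and $G=L(|\xi|\wedge\Lambda)^\gamma$. The bound for $|\psi|$ follows from Lemma \ref{embed}, because $2-n/q_0=\alpha>0$.
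\end{proof}

\begin{remark}\label{trunc}
We use the first inequality only at maximum points. There the vanishing of the velocity gradient expresses $D_v\psi$ through the gradients of smooth functions which do not depend on $\psi$. So $\Lambda$ can be chosen in advance to make the truncation inactive at those points. We always do this.
\end{remark}

\section{Oscillation estimate in the superquadratic case}\label{sec3}

In this section $\gamma>2$, so that $\alpha\in(0,1)$. We fix $\beta=(1+\alpha)/2$.

\begin{proposition}\label{super}
For every $\varepsilon\in(0,1]$ there is $\sigma>0$, depending only on $\varepsilon$ and the data, with the following property. Let $u$ be a smooth solution of \eqref{HJ} in $Q_3$ with $|u|\le U$. Suppose that $\|(|f|-F)_+\|_{L_{q_0}(Q_3)}\le\sigma/2$ for some $F>0$. Then there is $r_\varepsilon>0$, depending only on $\varepsilon,U,F$ and the data, such that
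$$
|u(t,x,v)-u(t,x,v')|\le\varepsilon r^\alpha
$$
whenever both points lie in $Q_2$ and $|v-v'|\le r\le r_\varepsilon$.
\end{proposition}

Conditions \eqref{H2} and \eqref{H3} enter only through the next inequality.

\begin{lemma}\label{ham}
For every $\theta\in(0,1]$ there are $\rho_\theta,N_\theta>0$, depending only on $\theta$ and the data, such that
$$
H(t,X,(1+\theta)\xi+h)-(1+\theta)H(t,X',\xi)\ge\frac{\delta\theta}2|\xi|^\gamma-N\theta^{1-\gamma}|h|^\gamma-N_\theta
$$
for all $\xi,h\in\bR^d$ and $|X-X'|\le\rho_\theta$. Here $N=N(\delta,K,\gamma)$.
\end{lemma}

\begin{proof}
By \eqref{H1}--\eqref{H3}, the left-hand side is at least
$$
\theta(\delta|\xi|^\gamma-K)-K(1+4|\xi|+|h|)^{\gamma-1}|h|-2^\gamma\omega(\rho_\theta)|\xi|^\gamma-K(1+2|\xi|)^{\gamma-1}.
$$
Choose $\rho_\theta$ with $2^\gamma\omega(\rho_\theta)\le\delta\theta/4$ and use Young's inequality.
\end{proof}

The following lemma is the main step of the paper.

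\begin{lemma}\label{key}
For every $\varepsilon\in(0,1]$ there are $R\ge1$ and $\sigma\in(0,1)$, depending only on $\varepsilon$ and the data, with the following property. Let
$$
0<r\le\sigma,\qquad A\ge\varepsilon r^\alpha,\qquad \tau=Rr^\gamma A^{1-\gamma},
$$
and let $E$ be the image of $\cC=[-1,0]\times\{|X|\le2R\}$ under \eqref{scale}. Let $u$ be a smooth solution of \eqref{HJ} in $E$ with $\|f\|_{L_{q_0}(E)}\le\sigma$. Suppose that $w(z)=u(\widetilde z)/A$ satisfies in $\cC$
\begin{equation}\label{growth}
|w(t,X)-w(t,X')|\le N_1\max\{|X-X'|^{\alpha/3},|X-X'|^\beta\},\qquad N_1=2^{\gamma+1}.
\end{equation}
Then $w(0,X_1)-w(0,X_2)\le1$ whenever $|X_1|,|X_2|\le2$.
\end{lemma}

\begin{proof}
We choose first $R\ge\varepsilon^{1-\gamma}$, then a constant $L\ge1$, and finally $\sigma$. Put $\lambda=A/r$ and $\nu=\tau/r^2$. Then
\begin{equation}\label{nu}
\lambda\ge\varepsilon\sigma^{\alpha-1},\qquad \nu=R(r^\alpha/A)^{\gamma-1}\le R\varepsilon^{1-\gamma}\le R^2 .
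\end{equation}
In particular, $\lambda\to\infty$ and $\tau\to0$ as $\sigma\to0$, uniformly in $r$ and $A$. The function $w$ satisfies
\begin{equation}\label{resc}
\widetilde Pw+R\widetilde H(z,D_vw)=\widetilde f,\qquad \widetilde P=Y-\nu\widetilde a^{ij}D_{v_iv_j},
\end{equation}
where $\widetilde a(z)=a(\widetilde z)$, $\widetilde H(z,\xi)=\lambda^{-\gamma}H(\widetilde z,\lambda\xi)$, and $\widetilde f(z)=\tau f(\widetilde z)/A$.

\textit{Step 1: the corrector.} By \eqref{nu}, $E\subset Q_{2Rr}(z_0)$. Let $\bar a$ be the mean of $a$ over the sections of this cylinder, and let $\hat a(t)=\bar a(t_0+\tau t)$. We claim that if $\sigma$ is small in terms of $R$ and $L$, then for every $\Lambda>0$ there is a smooth $\psi$ on $\cC$ with
\begin{equation}\label{psi}
|\psi|\le\frac1{16},\qquad \widetilde P\psi\ge2|\widetilde f|+L\nu|\widetilde a-\hat a|+L(|D_v\psi|\wedge\Lambda)^\gamma-\frac1{32}.
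\end{equation}
For $\psi(z)=\Psi(\widetilde z)/A$, the second inequality reads
$$
P\Psi\ge2|f|+LAr^{-2}|a-\bar a|+\frac LR(|D_v\Psi|\wedge\lambda\Lambda)^\gamma-\frac A{32\tau}.
$$
Choose $\nu_1=\nu_1(d,\delta,L)>0$ so that $L\nu_1|a-\bar a|\le1/64$. We apply Corollary \ref{corr} with $\eta=A/(64\tau)$ and
$$
g=2|f|+1_{\nu>\nu_1}LAr^{-2}|a-\bar a| .
$$
Since $n/q_0-2=-\alpha$, Assumption \ref{as1} gives
$$
\|g\|_{L_{q_0}(E)}\le2\sigma+1_{\nu>\nu_1}N(R,L)Ar^{-\alpha}\omega(2Rr)^{1/q_0}.
$$
If $\nu>\nu_1$, then $Ar^{-\alpha}\le(R/\nu_1)^{1/(\gamma-1)}$ by \eqref{nu}. So the norm of $g$ tends to zero with $\sigma$. Also, $\tau^{\alpha/2}\le(Rr)^\alpha\le R^\alpha A/\varepsilon$. The claim follows.

In the remaining steps, $N,N_0,\dots,N_4$ depend only on $d,\delta,K,\gamma$.

\textit{Step 2: oscillation in time.} Let
$$
\varphi=2N_1R^{\beta-2}e^{t+1}|X|^2+N_0R^\beta(t+1).
$$
For either sign, consider a maximum point of $\pm w-\psi-\varphi$ in $\cC$. By \eqref{growth}, the value at $(t,X)$ with $|X|=2R$ is less than the value at $(t,0)$. So the point is not on the lateral boundary.

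Suppose that $t>-1$ there. Then $\pm D_vw=D_v\psi+D_v\varphi$ and $\widetilde P(\pm w-\psi-\varphi)\ge0$. We have
$$
Y(e^{t+1}|X|^2)\ge0,\qquad |D_v\varphi|\le NR^{\beta-1},\qquad |\widetilde H(z,\xi)|\le N(\lambda^{-\gamma}+|\xi|^\gamma).
$$
Together with \eqref{nu} and \eqref{resc}, this gives
$$
(N_0-N)R^\beta+\widetilde P\psi\le|\widetilde f|+NR|D_v\psi|^\gamma+NR^{1+(\beta-1)\gamma}+NR\lambda^{-\gamma}.
$$
Note that $1+(\beta-1)\gamma\le\beta$. We require $L\ge NR$ and $R\lambda^{-\gamma}\le1$. Then the last inequality contradicts \eqref{psi} if $N_0$ is large.

Thus both maxima are attained at $t=-1$. Using \eqref{growth} again, we find $|w-w(-1,0)|\le NR^\beta$ in $\cC$. After adding a constant to $w$, we have $0\le w\le N_2R^\beta$ with $N_2\ge1$. Set $\theta=(8N_2R^\beta)^{-1}$. Then
\begin{equation}\label{theta}
0\le\theta w\le1/8,\qquad R\theta\to\infty\ \text{ as }R\to\infty .
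\end{equation}

\textit{Step 3: doubling of variables.} Let $y(t)$ be the $\bR^d$-valued cubic polynomial for which $\Xi=(y,-\dot y)$ satisfies $\Xi(-1)=0$ and $\Xi(0)=X_1-X_2$. Then $|\Xi|+|\ddot y|\le N_3$ on $[-1,0]$. We require $R\ge N_3+2$. Define $\ell\in(0,1)$ by $N_1\ell^{\alpha/3}=1/8$, and put
$$
Z=(Z_x,Z_v)=X-X'-\Xi(t),
$$
$$
\cD=\{(t,X,X'):-1\le t\le0,\ |X'|\le R,\ |Z|\le\ell\}.
$$
From now on a prime on a function means evaluation at $(t,X')$, and its absence means evaluation at $(t,X)$. Both points lie in $\cC$. With $N_4=N_1(N_3+1)+1$, set
\begin{gather*}
W=w-(1+\theta)w'-\psi-\psi',\qquad \Phi=\Phi_1+\Phi_2+\frac{t+2}4,\\
\Phi_1=N_4e^{t+1}\frac{|Z|^2}{\ell^2},\qquad \Phi_2=N_4e^{t+1}\frac{|X'|^2}{R^2}.
\end{gather*}
We claim that $W\le\Phi$ in $\cD$. This proves the lemma. Indeed, at $(0,X_1,X_2)$ we have $Z=0$, so $\Phi\le3/4$ if $R$ is large, and then
$$
w-w'=W+\theta w'+\psi+\psi'\le1 .
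$$

By \eqref{growth}, $W\le N_4$ in $\cD$, and $W\le1/4$ when $t=-1$. Hence $W\le\Phi$ if $t=-1$, $|Z|=\ell$, or $|X'|=R$. It remains to exclude a maximum of $W-\Phi$ at any other point of $\cD$. Suppose there is one.

Put $\xi=(D_vw)'$ and $\pi=D_v\Phi_1=-D_{v'}\Phi_1$ at this point. The gradients in $v$ and $v'$ vanish, so
$$
D_vw=\pi+D_v\psi,\qquad (1+\theta)\xi=\pi-(D_v\psi)'-D_{v'}\Phi_2 .
$$
Therefore $D_vw=(1+\theta)\xi+h$, where
\begin{equation}\label{grad}
|h|\le|D_v\psi|+|(D_v\psi)'|+N/R,\qquad |\pi|\le2|\xi|+|(D_v\psi)'|+N/R .
\end{equation}

Let $b_j$ and $b_j'$ be the columns of $\sqrt{\widetilde a}$ and $\sqrt{\widetilde a'}$, frozen at the maximum point, and let
$$
\cL=\partial_t-v\cdot D_x-v'\cdot D_{x'}-\nu\sum_{j=1}^d(b_j\cdot D_v+b_j'\cdot D_{v'})^2 .
$$
Then $\cL\Phi\le\cL W$ at that point. The first-order part of $\cL$ maps $Z_x$ to $-Z_v$ and $Z_v$ to $\ddot y$. So it maps $\Phi_1$ to a quantity not less than $-N_3|\pi|$, and $\Phi_2$ to a nonnegative one. Moreover, $\sum_j|b_j-b_j'|^2\le N|\widetilde a-\widetilde a'|$. Thus
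\begin{equation}\label{LPhi}
\cL\Phi\ge\frac14-N_3|\pi|-N\nu|\widetilde a-\widetilde a'|-N\nu R^{-2}.
\end{equation}

For small $\sigma$, the time sections of $E$ have diameter less than $\rho_\theta$. By \eqref{resc} and Lemma \ref{ham},
\begin{equation}\label{LW}
\begin{aligned}
\cL W&=\widetilde Pw-(1+\theta)(\widetilde Pw)'-\widetilde P\psi-(\widetilde P\psi)'\\
&\le|\widetilde f|+2|\widetilde f'|-\frac\delta2R\theta|\xi|^\gamma+NR\theta^{1-\gamma}|h|^\gamma+N_\theta R\lambda^{-\gamma}-\widetilde P\psi-(\widetilde P\psi)'.
\end{aligned}
\end{equation}
By \eqref{grad} and Young's inequality,
$$
N_3|\pi|\le\frac\delta2R\theta|\xi|^\gamma+R\theta|(D_v\psi)'|^\gamma+N(R\theta)^{-1/(\gamma-1)}+N/R .
$$
Combining this with \eqref{nu} and \eqref{grad}--\eqref{LW}, we obtain
\begin{equation}\label{final}
\begin{aligned}
\frac14+\widetilde P\psi+(\widetilde P\psi)'&\le2|\widetilde f|+2|\widetilde f'|+N\nu\big(|\widetilde a-\hat a|+|\widetilde a'-\hat a|\big)\\
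&\quad+NR\theta^{1-\gamma}\big(|D_v\psi|^\gamma+|(D_v\psi)'|^\gamma\big)+N_\theta R\lambda^{-\gamma}+J,
\end{aligned}
\end{equation}
where
$$
J=N\big((R\theta)^{1-\gamma}+(R\theta)^{-1/(\gamma-1)}+\varepsilon^{1-\gamma}R^{-1}\big).
$$

We now fix the constants, subject also to the earlier requirements. By \eqref{theta}, we can take $R$ so large that $J\le1/16$. Next we take $L\ge NR\theta^{1-\gamma}$. Finally, we take $\sigma$ so small that $N_\theta R\lambda^{-\gamma}\le1/16$. Then \eqref{psi} and \eqref{final} give $1/4-1/16\le1/8$, which is false.
\end{proof}

\begin{proof}[Proof of Proposition \ref{super}]
Take $R$ and $\sigma$ from Lemma \ref{key}. For $B>0$ put
$$
A_B(r)=\max\{Br^\beta,\varepsilon r^\alpha\},\qquad \tau_B(r)=Rr^\gamma A_B(r)^{1-\gamma}\le R^2r^2 .
$$
We say that $\Pi(B,\rho)$ holds if, for every $r>0$,
$$
|u(t,x,v)-u(t,x',v')|\le A_B(r)
$$
whenever both points are in $Q_\rho$, $|v-v'|\le r$, and $|x-x'|\le r\tau_B(r)$. Since $u$ is bounded and Lipschitz, $\Pi(B,3)$ holds for all $B$ above a threshold depending on $u$.

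We claim that there are $B_0$ and $N_5$, depending only on $\varepsilon,U,F$ and the data, such that
\begin{equation}\label{iter}
\Pi(2B,\rho+N_5B^{-1/\beta})\ \Longrightarrow\ \Pi(B,\rho)
\end{equation}
if $B\ge B_0$ and $2\le\rho\le3-N_5B^{-1/\beta}$.

Fix $r$ and a pair of points as in $\Pi(B,\rho)$. Call the first point $z_0$, and let $A=A_B(r)$, $\tau=\tau_B(r)$. There is nothing to prove if $A\ge2U$, so we assume that $r\le(2U/B)^{1/\beta}$. The set $E$ of Lemma \ref{key} lies in $\{t\le t_0\}$ and within Euclidean distance $N(R)r$ of $z_0$. Hence $E\subset Q_{\rho+N_5B^{-1/\beta}}$ for a suitable $N_5$. If $B_0$ is large, then $r\le\sigma$ and
$$
\|f\|_{L_{q_0}(E)}\le\sigma/2+F|E|^{1/q_0}\le\sigma .
$$
Since $\alpha(\gamma-1)=\gamma-2$ and $\beta<1$, for all $s>0$ we have
$$
A_{2B}(sr)\le2\max\{s^\alpha,s^\beta\}A,\qquad sr\,\tau_{2B}(sr)\ge2^{1-\gamma}\min\{s^3,s^2\}\,r\tau .
$$
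Given $(t,X),(t,X')\in\cC$, apply the hypothesis of \eqref{iter} at the radius $sr$, where
$$
s=2^\gamma\max\{|X-X'|^{1/3},|X-X'|\}.
$$
This yields \eqref{growth}. Lemma \ref{key} now shows that the values of $u$ at our two points differ by at most $A$, which proves \eqref{iter}.

Increase $B_0$ so that $\sum_{j\ge0}N_5(2^jB_0)^{-1/\beta}\le1$. Starting from $\Pi(2^jB_0,3)$ with $j$ large and applying \eqref{iter} $j$ times, we reach $\Pi(B_0,2)$. It remains to define $r_\varepsilon$ by $B_0r_\varepsilon^{\beta-\alpha}=\varepsilon$.
\end{proof}

\section{Oscillation estimate in the quadratic case}\label{sec4}

For $\gamma=2$ and $q=q_0$ the solution may be unbounded. We will subtract its unbounded part, which produces a drift that is small in $L_n$. The next estimate allows for such a drift.

\begin{proposition}\label{quad}
There is $c_1=c_1(d,\delta,\omega)>0$ with the following property. Let $w$ be smooth and $b\ge0$ continuous on $Q_1$, and suppose that for some $U,F,L>0$
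$$
|w|\le U,\qquad |Pw|\le F+L|D_vw|^2+b|D_vw|,\qquad \|b\|_{L_n(Q_1)}\le c_1 .
$$
Then for every $\varepsilon>0$ there is $r_\varepsilon>0$, depending only on $d,\delta,\omega,\varepsilon,U,F,L$, such that $\operatorname{osc}_{Q_{r_\varepsilon}}w\le\varepsilon$.
\end{proposition}

The proof combines the classical exponential substitution with a growth lemma. Put $Q_r^-=Q_r(-2r^2,0,0)$.

\begin{lemma}\label{grow}
There are $R\ge2$, $c_1,c_2\in(0,1)$, and $r_0\in(0,1/R]$, depending only on $d,\delta,\omega$, with the following property. Let $r\le r_0$. Let $V\ge0$ be smooth and $b\ge0$ continuous on $Q_{Rr}$, with
$$
PV+b|D_vV|\ge-c_2r^{-2},\qquad \|b\|_{L_n(Q_{Rr})}\le c_1,\qquad |\{V\ge1\}\cap Q_r^-|\ge|Q_r^-|/2 .
$$
Then $V\ge c_2$ in $Q_r$.
\end{lemma}

\begin{proof}
Rescale to $r=1$. This preserves the $L_n$ norm of the drift and replaces $\omega$ with $\omega(r\,\cdot)$. Choose $\chi\in C_0^\infty$ supported in $\{V>1/2\}\cap Q_1^-$, with $0\le\chi\le1$ and $\int\chi\ge|Q_1^-|/4$. Let $\bar a(t)$ be the mean of $a$ over the sections of $Q_R$. Let $\varphi$ solve
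$$
Y\varphi-\bar a^{ij}(t)D_{v_iv_j}\varphi=\chi\quad\text{for }-3<t\le0,\qquad \varphi(-3,\cdot)=0 .
$$
Explicitly, $\varphi(t,X)=\int_{-3}^t\mathbb E\chi(t',X_{t,t'})\,dt'$, where $X_{t,t'}$ is a Gaussian vector with mean $(x+(t-t')v,v)$. Its covariance lies between $\delta$ and $\delta^{-1}$ times the covariance for $\bar a=I$, which is given in the appendix.

It follows that $\varphi$ is smooth, $0\le\varphi\le1$, and $\varphi\ge8c_3$ on $Q_1$ for some $c_3=c_3(d,\delta)>0$. By Chebyshev's inequality, we can fix $R=R(d,\delta)$ so that $\varphi\le c_3$ on the lateral boundary of $E=Q_R\cap\{t\ge-3\}$. By Theorem \ref{linear},
$$
\|D_v^2\varphi\|_n+\|D_v\varphi\|_{2n}\le N(d,\delta).
$$

Set $g=|a-\bar a||D_v^2\varphi|+b|D_v\varphi|+b^{3/2}$. By H\"older's inequality,
$$
\|g\|_{L_{2n/3}(E)}\le N\omega(Rr_0)^{1/(2n)}+Nc_1 .
$$
Put $c_2=c_3/4$. If $r_0$ and $c_1$ are small, Corollary \ref{corr} with $\gamma=3$ gives a function $\psi$ with
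$$
|\psi|\le c_3,\qquad P\psi\ge g+(|D_v\psi|\wedge\Lambda)^3-c_2\quad\text{on }E.
$$

The function $\Phi=\varphi-\psi-2V-c_3(t+3)$ is at most $2c_3$ on the bottom of $E$, on its lateral boundary, and on the support of $\chi$. At a maximum point lying elsewhere we would have $2D_vV=D_v\varphi-D_v\psi$, and so
$$
0\le P\Phi\le|a-\bar a||D_v^2\varphi|+b|D_v\varphi|+b|D_v\psi|+2c_2-P\psi-c_3\le3c_2-c_3<0 .
$$
Here we used $b|D_v\psi|\le b^{3/2}+|D_v\psi|^3$ and Remark \ref{trunc}. Hence $\Phi\le2c_3$ in $E$, which gives $V\ge c_3$ in $Q_1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{quad}]
Let $r\le r_0$, and suppose that $\operatorname{osc}_{Q_{Rr}}w>\varepsilon$. After replacing $w$ with $-w$ if necessary and adding a constant, we have $\min_{Q_{Rr}}w=0$ and $w\ge\varepsilon/2$ on at least half of $Q_r^-$. Put
$$
\mu=L/\delta,\qquad c=1-e^{-\mu\varepsilon/2},\qquad V=(1-e^{-\mu w})/c .
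$$
Then $PV+b|D_vV|\ge-\mu F/c$. If $r^2\mu F\le cc_2$, Lemma \ref{grow} gives $\mu w\ge cV\ge cc_2$ in $Q_r$. Therefore
$$
\operatorname{osc}_{Q_r}w\le\operatorname{osc}_{Q_{Rr}}w-cc_2/\mu .
$$
Along the radii $R^{-j}r$, such a decrease can occur at most $2U\mu/(cc_2)$ times. The proposition follows.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{interior}}\label{sec5}

\subsection{Proof of Theorem \ref{main} \texorpdfstring{$(ii)$}{(ii)}}
We prove the estimate for any solution $u\in\oS_q(0,T)$. The constant will serve for all shorter time intervals as well.

\textit{Step 1: reduction to smooth functions.} If $q=q_0$, put $q_1=q$. Otherwise fix $q_1$ with $\max\{1,q_0,q/\gamma'\}<q_1<q$, and note that
$$
\|(|f|-F)_+\|_{q_1}^{q_1}\le F^{q_1-q}\|f\|_q^q .
$$
Let $\sigma_*>0$ be a small number, depending only on the data, $q$, and $T$, to be specified below. In both cases there is $F>0$, depending only on the quantities allowed in the theorem, such that
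\begin{equation}\label{F}
\|f\|_q\le M+1,\qquad \|(|f|-F)_+\|_{q_1}\le\sigma_*
\end{equation}
holds for $f$ and for all functions close enough to $f$ in $L_q$. We use nothing about $f$ except \eqref{F}.

By \eqref{H1} and Lemma \ref{embed}, the map $u\mapsto Pu+H(z,D_vu)$ is continuous from $\oS_q(0,T)$ to $L_q$. By Lemma \ref{approx}, we may therefore assume that $u$ is smooth with compact support in $(0,T]\times\bR^{2d}$. Next replace $a$ with $a^\epsilon$, and $H$ with its ordinary mollification in $z$. This preserves Assumptions \ref{as1} and \ref{as2}. For our fixed $u$, it changes $f$ arbitrarily little in $L_q$. So we may assume \eqref{reg}, and then $f$ is continuous with compact support.

\textit{Step 2: splitting of the solution.} Let $\pi_\Lambda$ be the projection of $\bR^d$ onto $\{|\xi|\le\Lambda\}$. Take $\Lambda=1+\sup|D_vu|$ and
$$
G(z,\xi)=H(z,\pi_1\xi)-H(z,\pi_\Lambda\xi).
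$$
Since $G$ vanishes for $|\xi|\le1$, \eqref{H1} gives \eqref{G} with $L=2^\gamma K$. For small $\sigma_*$, apply Lemma \ref{small} with the exponents $q_1$ and $q$, with $\eta=1$, and with $g=(|f|-F)_+\operatorname{sign}f$. We get a smooth function $u_1$ satisfying
\begin{equation}\label{u1}
\|u_1\|_{S_{q_1}}\le N\sigma_*,\qquad \|u_1\|_{S_q}\le N(M+1).
\end{equation}
We have $Pu=f+G(z,D_vu)-H(z,\pi_1D_vu)$. Hence $u_2=u-u_1$ satisfies
\begin{equation}\label{u2}
|Pu_2|\le F_1+L(|D_vu_2|+2|D_vu_1|)^{\gamma-1}|D_vu_2|,\qquad F_1=F+2^\gamma K+1 .
\end{equation}
It also vanishes for $t\le0$ and at infinity. By \eqref{u2}, the functions $\pm u_2-(F_1+1)t$ cannot have a positive maximum in $[0,T]\times\bR^{2d}$. Thus $|u_2|\le(F_1+1)T$.

\textit{Step 3: oscillation in $v$.} Put $w=u$ if $\gamma>2$ and $w=u_2$ if $\gamma\le2$. Let $\varepsilon=\varepsilon(d,\delta,K,\gamma,q)\in(0,1]$ be the number fixed in Step 4. If $\sigma_*$ is small, then
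\begin{equation}\label{mod}
|w(t,x,v)-w(t,x,v')|\le\varepsilon r^\alpha\quad\text{for }|v-v'|\le r\le r_\varepsilon,\ t\le T,
\end{equation}
with $r_\varepsilon>0$ depending only on the allowed quantities. There are three cases.

If $\gamma<2$, then $\alpha<0$, and \eqref{mod} follows from the bound for $u_2$.

If $\gamma=2$, we apply Proposition \ref{quad} in each $Q_1(z_0)$, $t_0\le T$, with $b=2L|D_vu_1|$. This is allowed by \eqref{u2}, because $2q_1\ge n$ and $\|b\|_{2q_1}\le N\sigma_*$ by \eqref{u1} and Lemma \ref{embed}.

If $\gamma>2$, then $q_1>n/2$. By \eqref{u1} and Lemma \ref{embed}, $u_1$ is bounded, and hence so is $u$. We apply Proposition \ref{super} in each $Q_3(z_0)$, $t_0\le T$, using \eqref{F} and H\"older's inequality.

\textit{Step 4: absorption.} By \eqref{mod} and Lemma \ref{interp},
$$
|D_vw|^\gamma\le2(2d\varepsilon)^{\gamma-1}\cM(D_v^2w)+N|D_vw| .
$$
Together with \eqref{H1}, \eqref{u1}, and Lemma \ref{embed}, this gives
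$$
|H(z,D_vu)|\le N_6\varepsilon^{\gamma-1}\cM(D_v^2u)+N|D_vu|+g_1,\qquad \|g_1\|_q\le N,
$$
where $N_6=N_6(d,K,\gamma)$. The operator $\cM$ acts only in $v$ and is bounded in $L_q$. Theorem \ref{linear}, applied to $\hat u=e^{-\lambda t}u$, therefore yields
$$
\lambda\|\hat u\|_q+\lambda^{1/2}\|D_v\hat u\|_q+\|D_v^2\hat u\|_q+\|Y\hat u\|_q\le N_7\varepsilon^{\gamma-1}\|D_v^2\hat u\|_q+N\|D_v\hat u\|_q+N
$$
with $N_7=N_7(d,\delta,K,\gamma,q)$ and $N$ independent of $\lambda$. Fix $\varepsilon$ so that $N_7\varepsilon^{\gamma-1}\le1/2$, and then take $\lambda$ large. This bounds $u$ in $S_q$. The bound for $|D_vu|^\gamma$ follows from Lemma \ref{embed}. \qed

\subsection{Proof of Theorem \ref{main} \texorpdfstring{$(i)$ and $(iii)$}{(i) and (iii)}}
$(i)$ Suppose that $w_1,w_2\in\oS_q(0,s+\tau)$ agree for $t<s$, where $s+\tau\le T$. By \eqref{H1} and Lemma \ref{embed}, with norms over $(s,s+\tau)\times\bR^{2d}$,
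\begin{equation}\label{lip}
\begin{aligned}
&\|H(z,D_vw_1)-H(z,D_vw_2)\|_q\\
&\qquad\le N\big(\tau^{1/2}+\||D_vw_1|+|D_vw_2|\|_{\gamma q}^{\gamma-1}\big)\|P(w_1-w_2)\|_q .
\end{aligned}
\end{equation}
The factor in parentheses tends to zero with $\tau$. So two solutions that agree up to time $s<T$ agree slightly longer, and uniqueness follows.

Suppose that a solution $u$ exists up to time $s\in[0,T)$; for $s=0$ this is vacuous. Let $w=P^{-1}(f-H(z,D_vu)1_{t<s})$, which equals $u$ for $t<s$. Take $\rho>0$ small and then $\tau>0$ small. By \eqref{lip}, the map
$$
h\mapsto-H(z,D_vw+D_vP^{-1}h)
$$
is a contraction of the ball of radius $\rho$ in $L_q((s,s+\tau)\times\bR^{2d})$. Its fixed point gives the solution $w+P^{-1}h$ up to time $s+\tau$.

If a solution exists up to every time less than $s\le T$, then it belongs to $\oS_q(0,s)$, by uniqueness and the uniform estimate $(ii)$. Hence it exists up to time $T$.

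$(iii)$ Fix $\eta\in(0,1)$. For $t\le1$ and $\rho\ge1$, consider the Lipschitz function
$$
w(t,x,v)=-(t-|v|)_+\min\{1,(\rho+1-|x|)_+\}.
$$
On the set $\{|x|<\rho,\ 0<|v|<t\}$ we have $Yw=-1$ and $|D_vw|=1$. Thus $Yw+|D_vw|^\gamma$ is bounded by $3$ and supported in $\{\rho\le|x|\le\rho+1,\ |v|\le t\}$. Take $\rho$ large, then mollify $w$ as in \eqref{moll}, and then take $\nu>0$ small. We obtain a smooth $w\ne0$ with compact support in $(0,1]\times\bR^{2d}$ such that
\begin{equation}\label{ratio}
\|Yw-\nu\Delta_vw+|D_vw|^\gamma\|_q\le\eta\||D_vw|^\gamma\|_q .
\end{equation}

For small $r$, use \eqref{scale} with $\tau=\nu r^2$ and $z_0=(T-\tau,0,0)$. Define $w_r(\widetilde z)=Aw(z)$, where $A=\nu^{-1/(\gamma-1)}r^\alpha$. Since $A/\tau=(A/r)^\gamma$, \eqref{ratio} becomes
$$
\|P_0w_r+|D_vw_r|^\gamma\|_q\le\eta\||D_vw_r|^\gamma\|_q .
$$
Moreover, $\||D_vw_r|^\gamma\|_q=Cr^{n/q-\gamma'}$ with $C$ independent of $r$. As $q<q_0$, this norm is less than $1$ for small $r$.

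Let $u$ be the sum of $l$ translates of $w_r$ in $x$ with disjoint supports. Both norms are then multiplied by $l^{1/q}$. Choose $l$ so that $\eta^{-1/2}\le\||D_vu|^\gamma\|_q\le2\eta^{-1/2}$. Then $\|P_0u+|D_vu|^\gamma\|_q\le2\eta^{1/2}$, and it remains to let $\eta\to0$. \qed

\subsection{Proof of Theorem \ref{interior}}
Lemma \ref{embed}, applied to the product of $u$ and a cutoff function, shows that $D_vu\in L_{\gamma q}(Q_{7/2})$. As in Step 1 above, we may therefore mollify $u$, $a$, and $H$, and assume that Proposition \ref{super} applies in $Q_3$.

Put $I(\rho)=\||Yu|+|D_v^2u|\|_{L_q(Q_\rho)}$, and let $1\le\rho<\rho+2h\le2$. Apply Theorem \ref{linear} to $\zeta u$, where $\zeta$ is a cutoff function between $Q_\rho$ and $Q_{\rho+h}$. Since $h^{-1}|D_vu|\le|D_vu|^\gamma+h^{-2}$, we get
$$
I(\rho)\le N\||D_vu|^\gamma\|_{L_q(Q_{\rho+h})}+N(M+1)h^{-2}.
$$
Proposition \ref{super} and Lemma \ref{interp} with $r_1=h\wedge r_\varepsilon$ give
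\begin{equation}\label{loc}
\||D_vu|^\gamma\|_{L_q(Q_{\rho+h})}\le N\varepsilon^{\gamma-1}I(\rho+2h)+N(h\wedge r_\varepsilon)^{-\gamma'}.
\end{equation}
In both inequalities $N$ depends only on the data and $q$. For a small fixed $\varepsilon$ they imply $I(\rho)\le I(\rho+2h)/8+Nh^{-2}$, now with $N$ as in the theorem. Iterating along $\rho_j=2-2^{-j-1}$, $j\ge0$, gives $I(3/2)\le N$. One more use of \eqref{loc} finishes the proof. \qed

\section{Proof of Theorem \ref{game}}\label{sec6}

We replace $t$ with $T-t$, so that the first equation becomes $P_0u+H(D_vu)=m^k$. Put $q=(k+1)/k$ and $s=\gamma'q$, and denote conjugate exponents by primes. By hypothesis, $q>q_0$ and $s>n$.

The function $H$ is convex and nonnegative, and it satisfies Assumption \ref{as2}. If $\gamma\le2$, then $|DH(\xi)|\le N|\xi|^{\gamma-1}$. If $\gamma>2$, then $|DH(\xi)|\le N(|\xi|+|\xi|^{\gamma-1})$ and $q<s<\gamma q$. In both cases the map $u\mapsto DH(D_vu)$ from $\oS_q(0,T)$ to $L_s$ is continuous and bounded on bounded sets.

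\textit{Step 1: the Fokker-Planck equation.} For $b\in L_s$, let $K_b=b\cdot D_vP_0^{-1}$. Since $s>n$, the kernel $D_v\Gamma$ of $D_vP_0^{-1}$ is in $L_{s'}$ on the strip, by \eqref{kernel}. Young's and H\"older's inequalities give
$$
\|e^{-\lambda t}K_bg\|_p\le\tfrac12\|e^{-\lambda t}g\|_p,\qquad 1\le p\le s,
$$
if $\lambda$ is large in terms of $\|b\|_s$. Hence $I+K_b$ is inverted by its Neumann series in these spaces, and so is $I+K_b^*$ in $L_p$ for $s'\le p\le\infty$.

Let $m^0\ge0$ be the smooth rapidly decreasing solution of $P_0^*m^0=0$ with $m^0(T,\cdot)=m_0$. Define $m=m[b]=(I+K_b^*)^{-1}m^0$. It depends continuously on $b$, and
\begin{equation}\label{dual}
\int m\,(P_0\varphi+b\cdot D_v\varphi)\,dz=\int m^0P_0\varphi\,dz,\qquad \varphi\in\oS_q(0,T).
\end{equation}
For smooth $\varphi$ the right-hand side equals $\int m_0\varphi(T,\cdot)\,dX$. So \eqref{dual} is the weak form of $P_0^*m=\operatorname{div}_v(bm)$, $m(T,\cdot)=m_0$. For $b\in C_0^\infty$, the maximum principle for $P_0+b\cdot D_v$ and \eqref{dual} show that $m\ge0$. By continuity this holds for all $b\in L_s$.

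Let $b$ range over a bounded subset of $L_s$. Then $m$ is uniformly bounded. The function $m-m^0=-K_b^*m$ is the integral of $bm\in L_s$ against a translate of a fixed $L_{s'}$ kernel, so these functions are locally equicontinuous. By the Gaussian decay in \eqref{kernel}, the Neumann series also converges in $L_{q'}$ with the weight $1+|X|$, so $\|(1+|X|)m\|_{q'}\le N$. Thus the functions $m[b]$ form a precompact set in $L_{q'}$.

\textit{Step 2: the fixed point.} For $\vartheta\in[0,1]$ and $\bar m\in L_{q'}=L_{k+1}$, let $u\in\oS_q(0,T)$ be the solution given by Theorem \ref{main} for $f=\vartheta|\bar m|^k$. Put
$$
\mathcal T(\vartheta,\bar m)=m[DH(D_vu)].
$$
For two solutions $u_1,u_2$ with right-hand sides $f_1,f_2$,
\begin{equation}\label{diff}
(I+K_{\bar b})P_0(u_1-u_2)=f_1-f_2,\qquad \bar b=\int_0^1DH\big(\theta D_vu_1+(1-\theta)D_vu_2\big)\,d\theta .
\end{equation}
By Theorem \ref{main} $(ii)$ and Step 1, it follows that $\mathcal T$ is continuous and compact. Also, $\mathcal T(0,\cdot)\equiv m^0$.

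Suppose that $m=\mathcal T(\vartheta,m)$ with $\vartheta>0$. Take $\varphi=u$ in \eqref{dual}. Since $DH(\xi)\cdot\xi\ge H(\xi)\ge0$, we get
$$
\int m^{k+1}\,dz\le\int m^0m^k\,dz .
$$
Hence $\|m\|_{k+1}\le\|m^0\|_{k+1}$. By the Leray-Schauder theorem, $\mathcal T(1,\cdot)$ has a fixed point $m$. Let $u$ be the corresponding solution, and let $b=DH(D_vu)$.

\textit{Step 3: regularity.} By Step 1, $m^k\in L_q\cap L_\infty$. Formula \eqref{diff} with $u_2=0$ gives $P_0u\in L_s$, so $D_vu$ is bounded by Lemma \ref{embed}. Then $P_0u\in L_q\cap L_\infty$. Hence $u$ is bounded and belongs to $S_p$ for all $p\in[q,\infty)$.

For large $p$ we have $bm\in L_p$. The estimate \eqref{div}, after the reflection $(t,x)\to(T-t,-x)$, gives $D_vm\in L_p$. Therefore
\begin{equation}\label{meq}
P_0^*m=b\cdot D_vm+m\operatorname{div}_vb\in L_p,
\end{equation}
and $m\in S_p$ by Theorem \ref{linear}. By Theorem \ref{classic}, the functions $u,D_vu,m,D_vm$ are locally H\"older continuous. So is $P_0u$, and hence so are $D_v^2u$ and $Yu$. The right-hand side of \eqref{meq} is now locally H\"older continuous, and the same theorem applies to $m$. \qed

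\appendix
\section{}

\begin{theorem}[Theorem 2.6 of \cite{DY1}]\label{linear}
Let $p\in(1,\infty)$ and let Assumption \ref{as1} hold. There are $N=N(d,\delta,p)$ and $\lambda_0=\lambda_0(d,\delta,p,\omega)$ such that, for $\lambda\ge\lambda_0$ and any $T$, the operator $P+\lambda$ maps $S_p((-\infty,T)\times\bR^{2d})$ bijectively onto $L_p((-\infty,T)\times\bR^{2d})$, and
$$
\lambda\|u\|_p+\lambda^{1/2}\|D_vu\|_p+\|D_v^2u\|_p+\|Yu\|_p\le N\|Pu+\lambda u\|_p .
$$
\end{theorem}

Multiplying by $e^{\lambda_0t}$, we see that $P:\oS_p(s,T)\to L_p((s,T)\times\bR^{2d})$ has an inverse $P^{-1}$. Its norm is at most $N(d,\delta,p,\omega,T_0)$ when $T-s\le T_0$.

The kernel $\Gamma(z,z')$ of $P_0^{-1}$ is Kolmogorov's fundamental solution. It vanishes for $t\le t'$. For $\tau=t-t'>0$ it is the Gaussian density in $X'$ with mean $(x+\tau v,v)$ and covariance
$$
\begin{pmatrix}\frac23\tau^3I&\tau^2I\\ \tau^2I&2\tau I\end{pmatrix}.
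$$
It depends only on $\tau$, $x-x'+\tau v'$, and $v-v'$. For $j=0,1$ and some $c=c(d)>0$,
\begin{equation}\label{kernel}
|D_v^j\Gamma|\le N\tau^{-2d-j/2}\exp\Big(-c\frac{|v-v'|^2}\tau-c\frac{|x-x'+\tau v'|^2}{\tau^3}\Big).
\end{equation}
The inverses $P^{-1}$ for two different exponents agree on the intersection of their domains. This is clear for $P_0$, and follows for $P$ by the method of continuity in the intersection of the two spaces.

\begin{lemma}\label{embed}
Let $1<p<\infty$, $p\le p_1\le\infty$, $j\in\{0,1\}$, and $\vartheta=2-j-n(1/p-1/p_1)$. If $\vartheta>0$, or if $\vartheta=0$ and $p_1<\infty$, then for all $w\in\oS_p(s,s+\tau)$
$$
\|D_v^jw\|_{p_1}\le N(d,p,p_1)\,\tau^{\vartheta/2}\|P_0w\|_p .
$$
In particular, this holds for $j=1$, $p\ge q_0$, and $p_1=\gamma p$.
\end{lemma}

\begin{proof}
Let $1/r=1-1/p+1/p_1$. If $\vartheta>0$, then by \eqref{kernel} the $L_r$ norm of $D_v^j\Gamma$ over the strip, in either variable, is at most $N\tau^{\vartheta/2}$. Young's inequality applies. If $\vartheta=0$, the kernel is in weak $L_r$, and we use the Hardy-Littlewood-Sobolev inequality on homogeneous groups \cite[Proposition 1.11]{F}.
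\end{proof}

Fix $0\le\zeta\in C_0^\infty((0,1)\times\bR^{2d})$ with unit integral, and put
\begin{equation}\label{moll}
h^\epsilon(z)=\int h(t-\epsilon t',\,x+\epsilon x'-\epsilon tv',\,v+\epsilon v')\,\zeta(z')\,dz' .
\end{equation}

\begin{lemma}\label{approx}
The operation \eqref{moll} commutes with $Y$ and $D_v$, and it does not increase $L_p$ norms on $\{t<T\}$. The matrix $a^\epsilon$ satisfies \eqref{reg} and Assumption \ref{as1} with the same $\delta$ and $\omega$. Smooth functions with compact support in $(s,T]\times\bR^{2d}$ are dense in $\oS_p(s,T)$.
\end{lemma}

\begin{proof}
For fixed $z'$, the change of variables in \eqref{moll} commutes with $Y$ and $D_v$, preserves measure, and decreases $t$. It maps each cylinder $Q_r(z_0)$ onto a cylinder of the same radius, section by section. The kernel of \eqref{moll} is smooth, and its derivatives in $z$ are bounded on bounded time strips. This proves the first two assertions. For the last one, multiply by cutoff functions $\chi(x/j^2,v/j)$, $j\to\infty$, and mollify.
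\end{proof}

With $e_1,\dots,e_d$ the standard basis of $\bR^d$ and $r_1>0$, set
$$
\cM g(z)=\sum_{i=1}^d\sup_{0<r\le r_1}\frac1r\int_0^r|g(t,x,v+se_i)|\,ds .
$$
By the Hardy-Littlewood theorem, $\cM$ is bounded in $L_p$ for $p>1$, uniformly in $r_1$.

\begin{lemma}\label{interp}
Let $w$ be smooth. Suppose that at a point $z$ we have $|w(t,x,v+re_i)-w(z)|\le\varepsilon r^\alpha$ for all $i$ and all $r\in(0,r_1]$. Then at this point
$$
|D_vw|\le2d\varepsilon r_1^{\alpha-1}\qquad\text{or}\qquad |D_vw|^\gamma\le2(2d\varepsilon)^{\gamma-1}\cM(D_v^2w).
$$
\end{lemma}

\begin{proof}
By Taylor's formula, $|D_vw|\le r\cM(D_v^2w)+d\varepsilon r^{\alpha-1}$ for $r\le r_1$. If the first alternative fails, take $r=(2d\varepsilon/|D_vw|)^{\gamma-1}$ and recall that $\alpha-1=-1/(\gamma-1)$.
\end{proof}

The remaining facts are used only in Section \ref{sec6}.

\begin{theorem}\label{classic}
$(i)$ \textup{(Theorem 2.1 of \cite{DY2})} For $p\in(1,\infty)$ and any vector field $g\in L_p((0,T)\times\bR^{2d})$, the solution $w$ of $P_0w=\operatorname{div}_vg$ with zero initial value satisfies
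\begin{equation}\label{div}
\|D_vw\|_p\le N(d,p,T)\|g\|_p .
\end{equation}

$(ii)$ \textup{(See \cite{F,RS,BCM})} If $w\in S_p$ locally and $p>n$, then $w$ and $D_vw$ are locally H\"older continuous. If, in addition, $P_0w$ or $P_0^*w$ is locally H\"older continuous, then so are $D_v^2w$ and $Yw$.
\end{theorem}

\end{document}
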